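\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{As}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\td}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\f}{\varphi}

\begin{document}
\title{A short proof of an explicit Skorokhod embedding for spectrally
negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ob\l\'oj and Pistorius embedded a measure $\mu$ in a spectrally negative
L\'evy process by stopping at two boundaries driven by the local time at
zero. We give a short proof that their stopping time embeds $\mu$ and is
minimal, and we obtain its integrability under weaker hypotheses. The proof
rests on two classical formulae: the mean local time accumulated before a
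first passage, and the two-sided exit probability. We also show that
minimality can fail when the two integrals in the admissibility condition are
infinite.
\end{abstract}

\section{Introduction}

The \emph{Skorokhod embedding problem} goes back to Skorokhod \cite{skoro}. It
asks for a stopping time $T$ at which a given process $X$ has a prescribed law
$\mu$. Its many solutions are surveyed in Ob\l\'oj \cite{survey}. To exclude
wasteful solutions one usually requires, after Monroe \cite{monroe}, that $T$
be \emph{minimal}: a stopping time $S\leq T$ with $X_S\sim X_T$ must equal $T$
almost surely.

For Brownian motion, Vallois \cite{val} found a solution in which the stopping
levels are functions of the local time at zero. Cox, Hobson and Ob\l\'oj
\cite{cho} expressed these functions through the quantiles of $\mu$, and
Ob\l\'oj \cite{ob} extended the method to functionals of Markovian excursions.
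A different solution, for general recurrent Markov processes, is due to
Bertoin and Le Jan \cite{blj}.

Ob\l\'oj and Pistorius \cite[Thm.~1]{op} carried Vallois's construction over
to spectrally negative L\'evy processes with a Gaussian component. Their
proof, the only one we know, has three parts. The embedding comes from a joint
transform of the supremum, infimum and lifetime of an excursion, computed from
two-point hitting transforms. Minimality comes from the martingales of
\cite{blj}, which involve local times at all levels, followed by a case
analysis of signs and undershoots. Integrability comes from the moments of
hitting times under the excursion measure and the mean of the last zero.

In this paper we prove the same theorem with none of these computations. Let
$W$ be the scale function, $L$ the local time at zero and $H_b$ the hitting
time of $b$. We use the identity $E_x[L_{H_b}]=W(b)-W(x)$ twice. Together with
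the two-sided exit formula it gives the two excursion rates that we need. By
itself it gives the bound $E[L_S]\geq E[W(X_S)]$ for all finite stopping times
$S$. The case analysis is replaced by a comparison of the waiting times for
the next zero. Integrability turns out to hold for a reason unrelated to the
construction.

Several ideas are borrowed. The stopping time and the formulae of Lemma
\ref{lem:n} are from \cite{op}; for the latter, only the derivation differs.
See Pardo, P\'erez and Rivero \cite{ppr} for a full description of the
excursion measure. The quantile calculation in Section \ref{sec:proof} adapts
the proof of \cite[Thm.~2.7]{cho}. Deducing minimality from the expected local
time is the strategy of \cite{op}, which builds on \cite{blj}; see also Cox
and Klimmek \cite{ck}. Lemma \ref{lem:int} is a continuous-time relative of
the converses to Wald's identity in Gut and Janson \cite{gj}.

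Section \ref{sec:prelim} collects the standard facts that we use. In Section
\ref{sec:sep} we state the theorem and give general criteria for minimality
and integrability. The excursion rates are found in Section \ref{sec:exc}, and
Section \ref{sec:proof} completes the proof. Section \ref{sec:ex}, on which
the proof does not depend, contains the counterexample.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a L\'evy process without positive jumps, taken with its completed
natural filtration. We write $P_x$ for its law started from $x$, $P=P_0$,
$\psi(\theta)=\log E[\e^{\theta X_1}]$ for its Laplace exponent, $\Phi$ for
the right inverse of $\psi$, and $\sigma^2$ for its Gaussian coefficient.

\begin{As}
The paths of $X$ have unbounded variation, and $X$ does not drift to $-\infty$.
\end{As}

Thus $\Phi(0)=0$ and $E[X_1]=\psi'(0+)\in[0,\infty)$, with $E[X_1]>0$ exactly
when $X$ drifts to $+\infty$. Put $H_b=\inf\{t\geq0:X_t=b\}$. The process
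moves upwards continuously and is unbounded above, so $H_b<\infty$ $P_x$-a.s.\
for $x\leq b$. The following facts can be found in
\cite[Ch.~V and VII]{bert}, \cite[Ch.~8]{kyp} and \cite{kkr}.

For $q\geq0$ the scale function $W^{(q)}$ vanishes on $(-\infty,0]$, is
continuous, is strictly increasing on $[0,\infty)$, and has Laplace transform
$1/(\psi(\theta)-q)$ for $\theta>\Phi(q)$. As $q\downarrow0$ it converges
pointwise to $W=W^{(0)}$, and $W(\infty)=1/\psi'(0+)$. If $\sigma>0$, then $W$
is $C^1$ on $[0,\infty)$, with $W'>0$ and $W'(0)=2/\sigma^2$. The two-sided
exit formula is
\begin{equation}\label{eq:exit}
P(H_b<H_{-a})=\frac{W(a)}{W(a+b)},\qquad a,b>0.
\end{equation}
(It is usually stated for the first passage below $-a$. The two versions
agree, because $X$ goes below $-a$ immediately after hitting it, and cannot
rise from below $-a$ to $b$ without hitting it.)

Let $L$ be the local time at zero, normalised as an occupation density. It is
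continuous, it grows only on the zero set of $X$, and $L_t>0$ for all $t>0$,
$P$-a.s. For $q>0$ and $x\leq b$,
\[
E_x\Big[\int_0^\infty\e^{-qt}\,\td L_t\Big]=\Phi'(q)\e^{\Phi(q)x}-W^{(q)}(x),
\qquad E_x[\e^{-qH_b}]=\e^{-\Phi(q)(b-x)}.
\]
By the strong Markov property at $H_b$, these give
\[
E_x\Big[\int_0^{H_b}\e^{-qt}\,\td L_t\Big]
=\e^{-\Phi(q)(b-x)}W^{(q)}(b)-W^{(q)}(x).
\]
Letting $q\downarrow0$ we obtain the known identity (compare Li and Zhou
\cite{lz})
\begin{equation}\label{eq:key}
E_x[L_{H_b}]=W(b)-W(x),\qquad x\leq b.
\end{equation}

\section{The Skorokhod embedding problem}\label{sec:sep}

\subsection{The solution of Ob\l\'oj and Pistorius}

Let $\sigma>0$ and let $\mu$ be a probability measure on $\R\setminus\{0\}$.
Denote by $F$ its distribution function and by $Q(a)=\inf\{x:F(x)>a\}$ its
quantile function, and put $a_*=F(0)$. Define
\[
w(x)=W(x)\quad(x\geq0),\qquad w(x)=W'(0)\frac{W(-x)}{W'(-x)}\quad(x<0).
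\]
The measure $\mu$ is called \emph{admissible} if
\begin{equation}\label{eq:adm}
\lambda:=\int_0^\infty w(x)\,\mu(\td x)=\int_{-\infty}^0w(x)\,\mu(\td x).
\end{equation}
In that case $0<a_*<1$, and the equation
\begin{equation}\label{eq:alpha}
\int_{a_*}^aw(Q(s))\,\td s=\int_{\alpha(a)}^{a_*}w(Q(s))\,\td s
\end{equation}
defines a decreasing bijection $\alpha:[a_*,1]\to[0,a_*]$. Set
\[
\xi(a)=\int_{a_*}^a\frac{w(Q(s))\,\td s}{1-s+\alpha(s)}\quad(a\geq a_*),\qquad
\xi(a)=-\int_a^{a_*}\frac{w(Q(s))\,\td s}{1-\alpha^{-1}(s)+s}\quad(a\leq a_*).
\]
Let $\f(l)=\inf\{x:\xi(F(x))>l\}$, and $\f_\pm(l)=\pm\f(\pm l)$ for $l>0$.
With $g_t$ the last zero of $X$ before $t$, the stopping time of \cite{op} is
\[
T=\inf\big\{t>0:\ X_t=\f_+(L_t),\ \text{ or }\ X_t=-\f_-(L_t)
\text{ and }X<0\text{ on }(g_t,t)\big\}.
\]

\begin{theorem}\label{thm:main}
Let $\sigma>0$ and let \eqref{eq:adm} hold with $\lambda\in(0,\infty]$.
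\begin{enumerate}
\item[(i)] $T$ is a.s.\ finite, $X_T\sim\mu$, and $E[L_T]=\lambda$.
\item[(ii)] If $\lambda<\infty$, then $T$ is minimal.
\item[(iii)] If $X$ drifts to $+\infty$ and $\int_0^\infty x\,\mu(\td x)<\infty$,
then $E[T]<\infty$.
\end{enumerate}
\end{theorem}

This is \cite[Thm.~1]{op}, with two differences. First, integrability is
obtained there when $X$ drifts to $+\infty$, $E[X_1^2]<\infty$ and
$\int_\R|x|w(x)\mu(\td x)<\infty$. These hypotheses imply those of (iii),
since $w\geq W(1)>0$ on $[1,\infty)$.

Second, \cite{op} does not say whether both sides of \eqref{eq:adm} may be
infinite. The proof of minimality given there needs them to be finite, as it
infers $L_S=L_T$ from $L_S\leq L_T$ and $E[L_S]\geq E[L_T]$. Finiteness is
automatic when $X$ drifts to $+\infty$, because $W$ is then bounded. In
general it cannot be dropped.

\begin{prop}\label{prop:ex}
There are an oscillating process $X$ with $\sigma>0$ and a measure $\mu$
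satisfying \eqref{eq:adm} with $\lambda=\infty$ for which $T$ is not minimal.
\end{prop}

\subsection{On minimality and integrability of stopping times}

The two lemmas below concern arbitrary stopping times and do not require
$\sigma>0$.

\begin{lemma}\label{lem:min}
An a.s.\ finite stopping time $R$ with $E[L_R]=E[W(X_R)]<\infty$ is minimal.
\end{lemma}

\begin{proof}
Let $S\leq R$ be a stopping time with $X_S\sim X_R$, and let $b>0$. The time
$H_b$ is no later than the first visit to $[b,\infty)$ from time $S$ onwards.
So \eqref{eq:key} and the strong Markov property give
\[
W(b)=E[L_{H_b}]\leq E[L_S]+E[W(b)-W(X_S\wedge b)].
\]
Cancelling $W(b)$ and letting $b\to\infty$, we get
$E[L_S]\geq E[W(X_S)]=E[L_R]$. Hence $L_S=L_R$ a.s.

Let $D=\inf\{t\geq S:X_t=0\}$. When $D$ is finite, $L$ grows immediately after
it, so $D\geq R$ a.s. Thus $D$ is also the first zero from time $R$ onwards.
The function $h(x)=E_x[\e^{-H_0}]$ is strictly positive; for $x>0$ this
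follows from \eqref{eq:exit}. By the strong Markov property at $R$ and at $S$,
\[
0=E[h(X_R)]-E[h(X_S)]=E\big[\e^{-(D-R)}-\e^{-(D-S)}\big]
=E\big[h(X_R)(1-\e^{-(R-S)})\big].
\]
Therefore $S=R$ a.s.
\end{proof}

\begin{lemma}\label{lem:int}
If $X$ drifts to $+\infty$, then every a.s.\ finite stopping time $R$ with
$E[X_R^+]<\infty$ is integrable.
\end{lemma}

\begin{proof}
Choose $K$ with $P(\inf_tX_t>-K)\geq\frac12$. For $b>0$, the strong Markov
property at $H_b$ gives $P(H_b\leq R)\leq2P(X_R>b-K)$. We apply optional
stopping to the martingale $X_t-tE[X_1]$ and integrate this bound over $b$:
\[
E[X_1]\,E[R\wedge t]=E[X_{R\wedge t}]\leq E\Big[\sup_{s\leq R}X_s\Big]
\leq2E[(X_R+K)^+].
\]
Since $E[X_1]>0$, it remains to let $t\to\infty$.
\end{proof}

\section{Excursion theoretical calculations}\label{sec:exc}

By It\^o's theorem \cite[Ch.~IV]{bert}, the excursions $(e_l)$ of $X$ away
from zero, indexed by local time, form a Poisson point process, stopped at the
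first excursion of infinite length if there is one. Let $n$ be its
characteristic measure.

We use this as follows. For each $l>0$ let $\Gamma_1(l),\dots,\Gamma_r(l)$ be
disjoint sets of excursions, depending measurably on $l$, whose union contains
all infinite excursions. Suppose that the rates $k_i(l)=n(\Gamma_i(l))$ are
locally integrable on $[0,\infty)$. Let $\eta$ be the first $l$ with
$e_l\in\bigcup_i\Gamma_i(l)$. The stopping of the point process does not
affect $\eta$, so
\begin{equation}\label{eq:poisson}
P\big(\eta\in\td l,\ e_\eta\in\Gamma_i(\eta)\big)
=\exp\Big(-\int_0^l\sum_jk_j(u)\,\td u\Big)\,k_i(l)\,\td l .
\end{equation}

As there are no positive jumps, an excursion that has gone below zero stays
there until it ends. We call it \emph{negative} if it takes no positive value.
For $a,b>0$, let $A_b$ be the set of excursions that visit $b$, let $B_{a,b}$
be the set of those that visit $-a$ but not $b$, and let $B_a$ be the set of
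negative excursions that visit $-a$. These sets have finite measure because
the paths are c\`adl\`ag. Every infinite excursion belongs to $A_b$.

\begin{lemma}\label{lem:n}
For $a,b>0$,
\[
n(A_b)=\frac1{W(b)},\qquad n(B_{a,b})=\frac{W(a+b)-W(a)}{W(a)W(b)}.
\]
If $\sigma>0$, then $n(B_a)=1/w(-a)$.
\end{lemma}

\begin{proof}
By \eqref{eq:poisson}, $L_{H_b}$ is exponential with parameter $n(A_b)$, and
by \eqref{eq:key} its mean is $W(b)$. This is the first formula. An excursion
that visits both $b$ and $-a$ visits $b$ first. So $H_b<H_{-a}$ exactly when
the first excursion in $A_b\cup B_{a,b}$ lies in $A_b$, and \eqref{eq:exit}
reads
\[
\frac{n(A_b)}{n(A_b)+n(B_{a,b})}=\frac{W(a)}{W(a+b)}.
\]
This is the second formula. As $b\downarrow0$ the sets $B_{a,b}$ decrease to
$B_a$, and their measures tend to $W'(a)/(W(a)W'(0))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

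By \eqref{eq:alpha}, $\alpha$ carries the measure $w(Q(s))\td s$ on $(a_*,1)$
to the same measure on $(0,a_*)$. Hence $\xi(\alpha(a))=-\xi(a)$, and $\xi$
maps $(0,1)$ increasingly onto a symmetric interval $(-l_*,l_*)$. Since $\xi$
is locally absolutely continuous with $\xi'>0$ a.e., its inverse is locally
absolutely continuous too. For $0\leq l<l_*$ put
\[
a_\pm(l)=\xi^{-1}(\pm l),\qquad G(l)=1-a_+(l)+a_-(l).
\]
Then $a_-=\alpha(a_+)$, and the definition of $\f$ gives $\pm\f_\pm=Q(a_\pm)$.
In particular $\f_\pm$ are non-decreasing, positive and finite on $(0,l_*)$.

The time $T$ falls in the first excursion $e_l$ that belongs to $A_{\f_+(l)}$
or to $B_{\f_-(l)}$, and $X_T$ is $\f_+(l)$ or $-\f_-(l)$ accordingly. By
Lemma \ref{lem:n} these disjoint sets have measures
$k_\pm(l)=1/w(Q(a_\pm(l)))$. Differentiating $\xi(a_\pm(l))=\pm l$ therefore
gives
\begin{equation}\label{eq:ode}
a_+'=Gk_+,\qquad a_-'=-Gk_-\qquad\text{a.e. on }(0,l_*).
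\end{equation}
Thus $G'=-(k_++k_-)G$. As $G(0)=1$,
\[
G(l)=\exp\Big(-\int_0^l(k_++k_-)(u)\,\td u\Big).
\]
The sets $A_b$ and $B_a$ shrink as $b$ and $a$ grow, so $k_++k_-$ is finite
and non-increasing on $(0,l_*)$. Since $G(l_*-)=0$, this forces $l_*=\infty$.

Now \eqref{eq:poisson} and \eqref{eq:ode} give, for Borel $f\geq0$,
\begin{equation}\label{eq:law}
E[f(X_T);\,T<\infty]=\sum_\pm\int_0^\infty f(Q(a_\pm))\,Gk_\pm\,\td l
=\int_0^1f(Q(a))\,\td a=\int_\R f\,\td\mu .
\end{equation}
So $T<\infty$ a.s.\ and $X_T\sim\mu$. Take $f=W$ in \eqref{eq:law}. Since
$W(\f_+)k_+=1$ and $P(L_T>l)=G(l)$, we find
\[
\lambda=E[W(X_T)]=\int_0^\infty G(l)\,\td l=E[L_T].
\]
This proves (i). Part (ii) now follows from Lemma \ref{lem:min}, and part
(iii) from Lemma \ref{lem:int}.\qed

\begin{remark}
The same argument covers the second construction of \cite[Thm.~2]{op}, which
allows $\sigma=0$. There $\mu$ has a positive density $f_\mu$ on an interval
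$(a_\mu,b_\mu)\ni0$ that carries it, and one assumes that
\[
f_\mu(g(y))\,g'(y)=-\frac{W(y-g(y))-W(-g(y))}{W(-g(y))}\,f_\mu(y)
\]
has a solution $g$ decreasing from $0$ to $a_\mu$ on $[0,b_\mu)$. The boundary
$\f_+$ is the inverse of $y\mapsto\int_0^yW(s)\mu(\td s)/(1-F(s)+F(g(s)))$.
After the substitution $s=g(y)$, the definition of $\f_-$ in \cite{op} becomes
$\f_-=-g\circ\f_+$. One stops as soon as $X_t\in\{-\f_-(L_t),\f_+(L_t)\}$.

The rates are now $k_+=n(A_{\f_+})$ and $k_-=n(B_{\f_-,\f_+})$, and their sum
is again non-increasing. Put $a_\pm=F(\pm\f_\pm)$. By Lemma \ref{lem:n}, the
definition of $\f_+$ says that $a_+'=Gk_+$, and the equation for $g$ says that
$a_-'=-(k_-/k_+)a_+'$. So \eqref{eq:ode} holds and the rest of the proof is
unchanged. This stopping time therefore embeds $\mu$, and it is minimal when
$\int W\td\mu<\infty$.
\end{remark}

\section{An example with infinite expected local time}\label{sec:ex}

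We prove Proposition \ref{prop:ex}. The idea is that one early large jump can
supply a fixed share of the negative tail of $\mu$.

\medskip\noindent\emph{The process.}
Let $X$ have $\sigma^2=2$, mean zero, and downward jumps whose sizes have the
finite intensity $\Lambda(\td y)=(y\log y)^{-2}\td y$ on $(\e,\infty)$. Then
$X$ oscillates, $W$ is unbounded, and $W'(0)=1$. Let $J$ denote a jump size
and let $Y=J-1$, so that $Y>1$. We claim that
\begin{equation}\label{eq:heavy}
E[w(-Y)]=\infty .
\end{equation}
Since $\e^{-u}-1+u\geq u/2$ for $u\geq2$, we have for $z\geq\e$
\[
\psi(1/z)\geq\frac1{2z}\int_{2z}^\infty y\,\Lambda(\td y)=\frac1{2z\log2z},
\qquad
\frac1{\psi(1/z)}=\int_0^\infty\e^{-x/z}W(x)\,\td x\geq\frac{zW(z)}\e .
\]
Hence $W(z)\leq2\e\log2z$. By the Cauchy--Schwarz inequality,
\[
(\log\log z)^2=\Big(\int_\e^z\frac{\td y}{y\log y}\Big)^2
\leq\log\frac{W(z-1)}{W(\e-1)}\int_\e^z\frac{W(y-1)}{W'(y-1)}\,\Lambda(\td y).
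\]
The logarithm on the right is $O(\log\log z)$, and \eqref{eq:heavy} follows.

Let $C$ be the set of excursions that start positive and jump before reaching
$1$. They land below $-1$, so $c=n(C)$ is finite. It is positive, since with
positive probability the first jump of $X$ is made from $(0,1)$ before $H_1$.
Put
\[
\varepsilon=c\exp\big(-c-1/w(1)-1/w(-1)\big)<\tfrac12,\qquad\kappa=\e^{c+1}.
\]

\medskip\noindent\emph{The measure.}
For $s>0$, use \eqref{eq:heavy} to pick $y_s$ with
$\varepsilon E[w(-Y);Y\leq y_s]\geq s$, and set
$N(s)=s/(\varepsilon P(Y>y_s))\geq s$. Choose $1\leq b_1<b_2<\cdots$ with
$\sum_jN(\kappa j)/W(b_j)\leq\frac12$, and let
\[
\mu=p\,\delta_{-1}+\varepsilon P(-Y\in\cdot\,)+\sum_{j\geq1}\frac{\delta_{b_j}}{W(b_j)},
\]
where $p>0$ makes the total mass one. Both sides of \eqref{eq:adm} are
infinite. In the notation of Section \ref{sec:proof}, let $\ell$ be the
inverse of $l\mapsto\int_0^lG$. By \eqref{eq:ode},
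\[
\int_{a_*}^{a_+(\ell(s))}w(Q(a))\,\td a=s=\int_{a_-(\ell(s))}^{a_*}w(Q(a))\,\td a .
\]
The first equality shows that $\f_+=b_j$ on $[\ell(j-1),\ell(j))$. The second
shows that $G(\ell(s))\geq a_-(\ell(s))\geq\varepsilon P(Y>y_s)$. As
$s\geq\ell(s)G(\ell(s))$, we get $\ell(s)\leq N(s)$.

\medskip\noindent\emph{An earlier stopping time.}
Given a boundary $\chi\geq1$, let $R$ be the first time at which one of the
following occurs:
\begin{enumerate}
\item[(a)] $X_t=\chi(L_t)$;
\item[(b)] a negative excursion visits $-\f_-(L_t)$;
\item[(c)] $L_t\leq1$ and an excursion in $C$ makes its first jump.
\end{enumerate}
The three sets of excursions are disjoint, so \eqref{eq:poisson} applies, with
exponential factor
\[
\widehat G(l)=\exp\Big(-c(l\wedge1)-\int_0^l\Big(\frac1{W(\chi(u))}+k_-(u)\Big)\td u\Big).
\]
We define $\chi$ recursively. Put $l_0=0$, and keep $\chi=b_j$ from $l_{j-1}$
until the first point $l_j$ at which $\int_0^{l_j}\widehat G=j$. We claim that
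\[
\ell(j)\leq l_j\leq\ell(\kappa j)\qquad\text{for all }j.
\]
Suppose this holds for the indices below $j$. Then $\chi\leq\f_+$ on
$[0,l_j)$, so $\widehat G\leq G$ there, and $l_j\geq\ell(j)$. If we had
$l_j>\ell(\kappa j)$, then
\[
\int_0^{\ell(\kappa j)}\frac{\td u}{W(\chi(u))}
\leq\sum_{i\leq j}\frac{\ell(\kappa i)}{W(b_i)}\leq1 .
\]
This would give $\widehat G\geq G/\kappa$ on $[0,\ell(\kappa j)]$, hence
$\int_0^{\ell(\kappa j)}\widehat G\geq j$, a contradiction. The claim follows.
Consequently $\chi$ is defined on all of $[0,\infty)$, and $\chi\leq\f_+$,
$\widehat G\leq G$ and $R\leq T$.

By \eqref{eq:poisson}, case (a) gives $X_R$ mass exactly $1/W(b_j)$ at each
$b_j$. Since $\widehat G\leq G$, case (b) contributes a measure dominated by
$\mu$. Let $\mu'$ be what is left of $\mu$ after both contributions are
removed. It is carried by $(-\infty,-1]$, and its mass is the probability of
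the event $\Omega_c$ that case (c) occurs. As $\chi\geq1$ and $\f_-\geq1$, we
have $P(\Omega_c)=c\int_0^1\widehat G\geq\varepsilon$. Therefore
\[
\mu'((-\infty,-y))\leq\varepsilon P(Y>y)\leq P(\Omega_c)P(Y>y),\qquad y\geq1 .
\]
The law of $Y$ is continuous, so the quantile coupling gives a Borel function
$\gamma$ with $1\leq\gamma(Y)\leq Y$ and $-\gamma(Y)\sim\mu'/P(\Omega_c)$.

Jump sizes are independent of the past. So, given $\Omega_c$, the variable
$Y'=X_{R-}-X_R-1$ has the law of $Y$. Moreover $X_R<-Y'\leq-\gamma(Y')$ on
$\Omega_c$. On this event let $S$ be the first time after $R$ at which $X$
hits $-\gamma(Y')$, and elsewhere let $S=R$. Then $S$ is a stopping time and
$X_S\sim\mu$. On $\Omega_c$, the time $S$ falls in the same excursion as $R$.
That excursion is not negative and never reaches $1$, so it ends before $T$.
Thus $S\leq T$ and $P(S<T)\geq\varepsilon$, and $T$ is not minimal.\qed

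\begin{thebibliography}{99}
\bibitem{bert} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University
Press, 1996.
\bibitem{blj} J.~Bertoin and Y.~Le~Jan. Representation of measures by balayage
from a regular recurrent point. \emph{Ann. Probab.} 20 (1992), 538--548.
\bibitem{cho} A.~M.~G.~Cox, D.~Hobson and J.~Ob\l\'oj. Pathwise inequalities
for local time: applications to Skorokhod embeddings and optimal stopping.
\emph{Ann. Appl. Probab.} 18 (2008), 1870--1896.
\bibitem{ck} A.~M.~G.~Cox and M.~Klimmek. From minimal embeddings to minimal
diffusions. \emph{Electron. Commun. Probab.} 19 (2014), no.~34.
\bibitem{gj} A.~Gut and S.~Janson. Converse results for existence of moments
and uniform integrability for stopped random walks. \emph{Ann. Probab.} 14
(1986), 1296--1317.
\bibitem{kkr} A.~Kuznetsov, A.~E.~Kyprianou and V.~Rivero. The theory of scale
functions for spectrally negative L\'evy processes. In \emph{L\'evy Matters
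II}, Lecture Notes in Math. 2061, Springer, 2012.
\bibitem{kyp} A.~E.~Kyprianou. \emph{Fluctuations of L\'evy Processes with
Applications}, 2nd ed. Springer, 2014.
\bibitem{lz} B.~Li and X.~Zhou. Local times for spectrally negative L\'evy
processes. arXiv:1705.01289.
\bibitem{monroe} I.~Monroe. On embedding right continuous martingales in
Brownian motion. \emph{Ann. Math. Statist.} 43 (1972), 1293--1311.
\bibitem{survey} J.~Ob\l\'oj. The Skorokhod embedding problem and its
offspring. \emph{Probab. Surv.} 1 (2004), 321--390.
\bibitem{ob} J.~Ob\l\'oj. An explicit Skorokhod embedding for functionals of
Markovian excursions. arXiv:math/0509553.
\bibitem{op} J.~Ob\l\'oj and M.~Pistorius. On an explicit Skorokhod embedding
for spectrally negative L\'evy processes. \emph{J. Theoret. Probab.} 22
(2009). arXiv:math/0703597.
\bibitem{ppr} J.~C.~Pardo, J.~L.~P\'erez and V.~Rivero. The excursion measure
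away from zero for spectrally negative L\'evy processes. arXiv:1507.05225.
\bibitem{skoro} A.~V.~Skorokhod. \emph{Studies in the Theory of Random
Processes}. Addison-Wesley, 1965.
\bibitem{val} P.~Vallois. Le probl\`eme de Skorokhod sur $\R$: une approche
avec le temps local. In \emph{S\'eminaire de Probabilit\'es XVII}, Lecture
Notes in Math. 986, Springer, 1983, 227--239.
\end{thebibliography}

\end{document}
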